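\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}

\title{The optimal pinching constant for the anomaly flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a complex torus the anomaly flow converges to a flat metric whenever the closed form $|\Omega|_{\omega_0}\omega_0^{n-1}$ lies between $\chi^{n-1}$ and $2\chi^{n-1}$ for some flat metric $\chi$. Among metrics with pinching ratio at most $K<2$, every Calabi-Yau metric is stable for the weak topology of currents. The constant $2$ is optimal: for every $K>2$ and every large even $n$ there is a $K$-pinched metric on $\C^n$, Euclidean outside a ball, from which the flow forms a singularity in finite time.
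\end{abstract}

\maketitle

\section{Introduction}

The anomaly flow was introduced by Phong, Picard and Zhang \cite{PPZ1} as a parabolic approach to the Hull-Strominger system. Let $M$ be a complex manifold of dimension $n\geq 3$ with a holomorphic volume form $\Omega$. When the slope parameter vanishes the flow reads \cite{PPZ2}
\begin{equation}\label{AF}
\p_t(|\Omega|_\omega\,\omega^{n-1})=i\p\bar\p\,\omega^{n-2}\,,\qquad \omega(0)=\omega_0\,.
\end{equation}
We write $\Psi=|\Omega|_\omega\omega^{n-1}$, and we always take $\omega_0$ conformally balanced, that is $d\Psi_0=0$. For compact $M$ the problem is then well posed, the class of $\Psi$ is constant, and the stationary points are the Ricci-flat K\"ahler metrics \cite{PPZ2}. Finite-time singularities on non-K\"ahler manifolds are described in \cite{PPZ3}. On K\"ahler manifolds one has the following convergence results.

\begin{theorem}[Phong, Picard and Zhang \cite{PPZ2}; Bedulli and Vezzoni \cite{BV}]\label{known}
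Let $M$ be compact. The solution of \eqref{AF} exists for all time and converges to a Ricci-flat K\"ahler metric in each of the following cases:
\begin{enumerate}[(a)]
\item $\Psi_0=\chi^{n-1}$ for a K\"ahler metric $\chi$;
\item $\Psi_0$ is sufficiently $C^\infty$-close to $\chi^{n-1}$ for a Ricci-flat K\"ahler metric $\chi$.
\end{enumerate}
\end{theorem}

In case (a) the flow reduces to a scalar equation, and case (b) is perturbative. The regularity theory of \cite{FPPZ,Kl} applies to general data, but it assumes bounds on torsion or curvature along the flow. The question behind these works, raised in \cite{PPZ2}, is how far from the K\"ahler case the initial metric may be. For the pluriclosed flow Streets \cite{St} has recently shown that no restriction is needed. We prove that for \eqref{AF} there is a sharp threshold, which involves no derivatives of the metric.

We say that $\omega$ is {\em $K$-pinched} with respect to $\chi$ if
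$$
\mu\,\chi^{n-1}\leq |\Omega|_\omega\,\omega^{n-1}\leq K\mu\,\chi^{n-1}\qquad\mbox{for some constant }\mu>0\,.
$$

\begin{theorem}\label{torus}
Let $M$ be a complex torus and let $\omega_0$ be conformally balanced and $2$-pinched with respect to a flat K\"ahler metric. Then the solution of \eqref{AF} exists for all time, remains $2$-pinched, and converges exponentially in $C^\infty$ to a flat K\"ahler metric.
\end{theorem}

On a general Calabi-Yau manifold, pinching allows us to replace the $C^\infty$ topology in Theorem \ref{known}(b) by the topology of currents. On bounded sets of forms this topology is induced by the norm of $W^{-2,2}$.

\begin{theorem}\label{CY}
Let $(M,\chi)$ be a compact Ricci-flat K\"ahler manifold with holomorphic volume form $\Omega$, and let $K<2$. There are $\delta,C>0$ with the following property. If $\omega_0$ is conformally balanced, $K$-pinched with respect to $\chi$, and
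\begin{equation}\label{weak}
\|\Psi_0-\chi^{n-1}\|_{W^{-2,2}}<\delta\,,
\end{equation}
then the solution of \eqref{AF} exists for all time, satisfies
\begin{equation}\label{unif}
C^{-1}\chi\leq\omega(t)\leq C\chi\,,\qquad |\nabla\omega(t)|\leq C(1+t^{-1/2})\,,
\end{equation}
and converges exponentially in $C^\infty$ to a Ricci-flat K\"ahler metric.
\end{theorem}

In both theorems the initial torsion and curvature may be arbitrarily large. Theorem \ref{torus} also gives long-time existence on $\C^n$ for $2$-pinched data which are Euclidean outside a ball (Remark \ref{Cn}). Above the value $2$ the flow behaves differently.

\begin{theorem}\label{sing}
For every $K>2$ there is $n_0$ such that the following holds for $n\geq n_0$.
\begin{enumerate}[(i)]
\item If $n$ is even, there is a conformally balanced metric on $\C^n$, $K$-pinched with respect to the Euclidean metric and equal to it outside a ball, for which the solution of \eqref{AF} has a finite maximal time. The solution stays bounded in $C^1$ away from the origin, and is unbounded in $C^1$ on every neighbourhood of the origin.
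\item Theorem \ref{CY} fails for this $K$ on every compact Ricci-flat K\"ahler $n$-fold $(M,\chi,\Omega)$. More precisely, for all $\delta,C,T>0$ there is a $K$-pinched conformally balanced $\omega_0$, with $[\Psi_0]=[\chi^{n-1}]$ and satisfying \eqref{weak}, whose solution becomes singular or violates \eqref{unif} before time $T$.
\end{enumerate}
\end{theorem}

Thus $2$ is the exact dimension-independent threshold for singularity formation, and the singularities are local: they owe nothing to topology or to compact subvarieties. We do not claim that the compact solutions in (ii) become singular, nor do we determine the threshold in a fixed dimension. In every dimension, however, $2$ is the largest ratio for which the pinching inequalities are preserved (Remark \ref{notpres}).

The proofs go as follows. Viewed as a Hermitian form $H$ on covectors, $\Psi$ solves Ustinovskiy's flow \cite{U}; this was observed by Fei and Phong \cite{FP}. In that form the gradient term of the equation is dominated by the diffusion precisely when the oscillation of $H$ does not exceed its smallest eigenvalue. This yields a smoothing theorem, which we state in section \ref{sec2} and prove in the last section. It is an analogue, with the optimal constant, of the results for small $C^0$ perturbations in Ricci flow \cite{Si,KL}, and its regularity part follows the method of \cite{HW,Ca} for elliptic systems. Theorems \ref{torus} and \ref{CY} are deduced in section \ref{sec3}.

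In section \ref{sec4} we study metrics on $\C^{n}$ invariant under ${\rm Sp}(n/2)\cdot{\rm U}(1)$. The ratio $r$ of two eigenvalues of $H$ then solves a scalar equation with reaction term $(n-2)(r-1)(r-2)$. The value $r=2$ plays the role which the equator has in the blow-up of equivariant harmonic maps \cite{CG}. A comparison principle for $r$ is available only while $r$ is bounded, so we locate a singular solution by a connectedness argument, in which the bound is supplied by Fujita's theorem \cite{Fu}.

\bigskip
\noindent{\em Notation.} Norms, integrals and the connection $\nabla$ refer to a Ricci-flat K\"ahler metric $\chi$. Multiplying $\Omega$ by a constant changes the evolution of $\Psi$ only by a rescaling of time, so we assume $|\Omega|_\chi=1$. For a Hermitian tensor $P$ we denote by $|P|$ the Hilbert-Schmidt norm and by $|P|_{\rm op}$ the operator norm, and we set $|\nabla'P|^2=\sum|\nabla_kP^{i\bar j}|^2$. The Krylov-Safonov, $W^{2,p}$ and Schauder estimates are used as in \cite{Li}.

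\section{A smoothing result for pinched solutions}\label{sec2}

Define a positive Hermitian form $H$ on $(1,0)$-covectors by
$$
n\,\Psi\wedge\alpha=H^{i\bar j}\alpha_{i\bar j}\,\chi^n\qquad\mbox{for all }\alpha=i\alpha_{i\bar j}\,dz^i\wedge d\bar z^j\,.
$$
Since $\chi^n$ is determined by $\Omega$, the tensor $H$ does not depend on $\chi$. The form $\chi^{n-1}$ corresponds to $I=(\chi^{i\bar j})$, and $d\Psi=0$ means $\nabla_iH^{i\bar j}=0$. If $g$ is the matrix of $\omega$ in a $\chi$-unitary frame, then $H=(\det g)^{1/2}g^{-1}$. As $n\geq3$, the tensors $H$ and $\omega$ determine each other smoothly. We put $\Delta_H=\frac12H^{k\bar l}(\nabla_k\nabla_{\bar l}+\nabla_{\bar l}\nabla_k)$. On compact $M$ the closedness of $\Psi$ gives $\int_M\Delta_Hf=0$ for every function $f$.

\begin{lemma}\label{eq}
After a constant rescaling of time, \eqref{AF} becomes
\begin{align}
\p_tH^{i\bar j}&=\nabla_k\nabla_{\bar l}\big(H^{i\bar j}H^{k\bar l}-H^{i\bar l}H^{k\bar j}\big)\label{div}\\
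&=\Delta_HH^{i\bar j}-\nabla_kH^{i\bar l}\,\nabla_{\bar l}H^{k\bar j}+\mathcal R(H)^{i\bar j}\,,\label{nondiv}
\end{align}
where $\mathcal R$ is quadratic in $H$, linear in the curvature of $\chi$, and $\mathcal R(I)=0$.
\end{lemma}

\begin{proof}
For a test $(1,1)$-form $\alpha$, the formula $H=(\det g)^{1/2}g^{-1}$ gives
$$
n(n-1)\,\omega^{n-2}\wedge i\p\bar\p\alpha=\big(H^{i\bar j}H^{k\bar l}-H^{i\bar l}H^{k\bar j}\big)\nabla_k\nabla_{\bar l}\alpha_{i\bar j}\;\chi^n\,.
$$
Integrating by parts we get \eqref{div}. To get \eqref{nondiv}, expand, commute derivatives and use $\nabla_iH^{i\bar j}=\nabla_{\bar j}H^{i\bar j}=0$. Finally $\mathcal R(I)=0$ because $I$ is parallel and stationary.
\end{proof}

\begin{lemma}\label{square}
Suppose $\mu I\leq H\leq2\mu I$. Let $P=H-A$, where either $A=I$, or $\chi$ is flat and $A$ is any parallel Hermitian tensor. Then
$$
(\p_t-\Delta_H)|P|^2\leq-2\,(\mu-|P|_{\rm op})\,|\nabla'P|^2+C|P|^2\,,
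$$
where $C$ depends on $\mu$ and $\chi$, and $C=0$ if $\chi$ is flat.
\end{lemma}

\begin{proof}
As $P$ is Hermitian, $\Delta_H|P|^2\geq2\langle\Delta_HP,P\rangle+2\mu|\nabla'P|^2$. Choose a unitary frame in which $P$ is diagonal, with eigenvalues $p_i$. The gradient term of \eqref{nondiv} contributes
$$
-2\sum_ip_i\sum_{k,l}\nabla_kH^{i\bar l}\;\overline{\nabla_lH^{i\bar k}}\leq2|P|_{\rm op}|\nabla'P|^2\,.
$$
In the non-flat case $|\mathcal R(H)|=|\mathcal R(H)-\mathcal R(I)|\leq C|P|$.
\end{proof}

The next result is proved in section \ref{sec5}.

\begin{theorem}\label{smooth}
Let $M$ be compact and let $H$ be the maximal solution with closed initial datum $H_0$, defined on $[0,T)$.
\begin{enumerate}[(i)]
\item If $\mu I\leq H\leq2\mu I$ on $M\times[0,T')$, then $|\nabla^kH|\leq C_k(1+t^{-k/2})$ there, for every $k$. In particular $T'<T$ if $T'$ is finite.
\item If $\chi$ is flat and $\mu I\leq H_0\leq2\mu I$, then $T=\infty$ and $\mu I\leq H\leq2\mu I$ for all time.
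\item If $\mu I\leq H_0\leq K\mu I$ and $K<K_1\leq2$, then there is $T_0>0$ such that $T>T_0$ and $\mu_1I\leq H\leq K_1\mu_1I$ on $[0,T_0]$, where $\mu_1=\mu\sqrt{K/K_1}$.
\end{enumerate}
The constants $C_k$ and $T_0$ depend only on $\chi$, $K$, $K_1$ and a bound for $\mu+\mu^{-1}$. For flat tori they do not depend on the lattice.
\end{theorem}

\begin{rem}\label{notpres}
For $K>2$ and any $n\geq3$, the inequalities $I\leq H\leq KI$ are not preserved on the square torus. Choose $\epsilon>0$ with $K>2+2\epsilon$, and a periodic function $f(z^2,z^3)$ equal to $|z^2|^2+|z^3|^2$ near $0$. Define
$$
H_0^{1\bar2}=\delta\,\p_{\bar3}f\,,\qquad H_0^{1\bar3}=-\delta\,\p_{\bar2}f\,,\qquad H_0^{1\bar1}=K-\frac{|H_0^{1\bar2}|^2+|H_0^{1\bar3}|^2}{K-1-\epsilon}\,,
$$
and let the remaining entries be those of $(1+\epsilon)I$, up to Hermitian symmetry. Then $H_0$ is closed, and $I\leq H_0\leq KI$ for small $\delta$. At the origin $H_0^{1\bar1}=K$, while \eqref{nondiv} gives $\p_tH^{1\bar1}=2\delta^2\big(1-\frac{1+\epsilon}{K-1-\epsilon}\big)>0$.
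\end{rem}

\section{Proof of Theorems \ref{torus} and \ref{CY}}\label{sec3}

\begin{proof}[Proof of Theorem $\ref{torus}$]
By Theorem \ref{smooth} the solution is global, $\mu I\leq H\leq2\mu I$, and all derivatives are bounded uniformly in time. By \eqref{div} the average $A$ of $H$ is independent of $t$.

We claim that $|H-A|_{\rm op}\leq\mu-\epsilon$ for some $\epsilon>0$. Let $E$ be the sum of the eigenspaces of $A$ for the eigenvalues $\mu$ and $2\mu$. The tensors $H-\mu I$ and $2\mu I-H$ are nonnegative, so each vanishes identically on the kernel of its average. Hence $H-A$ vanishes on $E$. On $E^\perp$ we have $(\mu+\epsilon)I\leq A\leq(2\mu-\epsilon)I$ for some $\epsilon>0$, and the claim follows.

Lemma \ref{square} and the Poincar\'e inequality now give
$$
\frac d{dt}\int_M|H-A|^2\leq-2\epsilon\int_M|\nabla'H|^2\leq-c\int_M|H-A|^2\,.
$$
By interpolation $H\to A$ exponentially in every $C^k$ norm.
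\end{proof}

\begin{rem}\label{Cn}
Let $H_0$ be closed and $2$-pinched on $\C^n$, and equal to $I$ outside a ball. It descends to all sufficiently large tori. The estimates of Theorem \ref{smooth} do not depend on the lattice, so the corresponding solutions subconverge to a global $2$-pinched solution on $\C^n$.
\end{rem}

\begin{proof}[Proof of Theorem $\ref{CY}$]
Fix $K_1\in(K,2)$. Integrating $\Psi_0\wedge\chi$ and using \eqref{weak}, we find $\mu\leq1+C\delta$ and $K\mu\geq1-C\delta$. For small $\delta$, Theorem \ref{smooth}(iii) therefore gives
$$
\mu_1I\leq H\leq K_1\mu_1I\ \mbox{ on }[0,T_0]\,,\qquad \mu_1\leq1\leq K_1\mu_1\,,
$$
with $T_0$ independent of $\omega_0$. Put $P=H-I$. Then $\mu_1-|P|_{\rm op}\geq(2-K_1)\mu_1$, and Lemma \ref{square} gives
\begin{equation}\label{energy}
\frac d{dt}\|P\|_{L^2}^2\leq-c\|P\|^2_{W^{1,2}}+C\|P\|^2_{L^2}\qquad\mbox{on }[0,T_0]\,.
\end{equation}

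We first show that $P$ becomes small. By \eqref{energy}, $\int_0^{T_0}\|P\|_{W^{1,2}}^2\,dt\leq C$. Hence there is $t_1\in[\delta,\sqrt\delta]$ with $t_1\|P(t_1)\|^2_{W^{1,2}}\leq C/|\log\delta|$. By \eqref{div} the norm $\|\p_tP\|_{W^{-2,2}}$ is bounded, so $\|P(t_1)\|_{W^{-2,2}}\leq C(\delta+t_1)\leq Ct_1$. Therefore
$$
\|P(t_1)\|^2_{L^2}\leq C\|P(t_1)\|_{W^{-2,2}}^{2/3}\|P(t_1)\|_{W^{1,2}}^{4/3}\leq C|\log\delta|^{-2/3}\,.
$$
By \eqref{energy} a bound of the same form holds on $[t_1,T_0]$. Theorem \ref{smooth}(i) and interpolation show that $P\to0$ in $C^\infty$ on $[T_0/2,T_0]$ as $\delta\to0$, uniformly in $\omega_0$.

We conclude with linear stability. By the hard Lefschetz theorem the map $[\chi']\mapsto[\chi']^{n-1}$ is a local diffeomorphism near $[\chi]$. Hence there is a Ricci-flat K\"ahler metric $\chi'$ with $[\chi'^{\,n-1}]=[\Psi_0]$ (see \cite{Y}), and $\chi'\to\chi$ smoothly as $\delta\to0$. The form $Q=\Psi-\chi'^{\,n-1}$ is exact. On closed forms the linearization of the flow at $\chi'^{\,n-1}$ is a negative multiple of the Hodge Laplacian $\square$ of $\chi'$ \cite[Lemma 3.3]{BV}. Since \eqref{div} is quadratic,
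$$
\p_tQ=-c_0\,\square Q+\nabla^2(Q*Q)\,,\qquad c_0>0\,,
$$
where $*$ is a parallel contraction and, in the rest of the proof, $\chi'$ is the background metric. On exact forms $\langle\square Q,Q\rangle_{L^2}\geq c\|Q\|^2_{W^{1,2}}$. Thus
$$
\frac d{dt}\|Q\|^2_{L^2}\leq-\big(c-C\|Q\|_{C^0}\big)\|Q\|^2_{W^{1,2}}\,.
$$
Fix $\epsilon_0$ so small that $\|Q\|_{C^0}\leq\epsilon_0$ makes the bracket at least $c/2$ and implies that $\omega$ is $2$-pinched. As long as $\|Q\|_{C^0}\leq\epsilon_0$ holds from time $T_0/2$ on, $\|Q\|_{L^2}$ decays exponentially and Theorem \ref{smooth}(i) bounds all derivatives for $t\geq T_0$. By interpolation $\|Q\|_{C^0}\leq\epsilon_0/2$ on this interval, if $\delta$ is small. Hence the solution is global and $Q\to0$ exponentially in $C^\infty$. The limit of $\omega(t)$ is a constant multiple of $\chi'$, and \eqref{unif} follows from Theorem \ref{smooth}(i).
\end{proof}

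\section{Proof of Theorem \ref{sing}}\label{sec4}

On $\C^n$ we consider solutions of \eqref{nondiv} for which $H$, $H^{-1}$ and all derivatives of $H$ are bounded on compact time intervals. By the standard theory of quasilinear parabolic systems, such data have a unique maximal solution. It depends continuously on the data, and it extends as long as $H$, $H^{-1}$ and $\p H$ stay bounded. Closedness is preserved, because $Z^{\bar j}=\p_iH^{i\bar j}$ solves the linear system $\p_tZ^{\bar j}=\Delta_HZ^{\bar j}-\p_kZ^{\bar l}\,\p_{\bar l}H^{k\bar j}$. If $H_0-I$ has compact support, then $H-I$ and its derivatives decay faster than any power of $|z|$.

Let $n\geq4$ be even and put $N=n-2$. Let $J$ be the standard real skew-symmetric matrix with $J^2=-1$, and set
$$
w=J\bar z\,,\qquad s=|z|^2\,,\qquad \rho=\log s\,.
$$
A prime denotes $\p/\p\rho$. The stabilizer of $z\neq0$ in ${\rm Sp}(n/2)\cdot{\rm U}(1)$ acts on $\C z$, on $\C w$ and on their orthogonal complement by inequivalent irreducible representations. So an invariant tensor has the form
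\begin{equation}\label{ansatz}
H^{i\bar j}=c\,\delta^{ij}+\alpha\,z^i\bar z^j+\beta\,w^i\bar w^j\,,\qquad \alpha=\frac{a-c}s\,,\quad\beta=\frac{b-c}s\,,
\end{equation}
with eigenvalues $a(s)$, $b(s)$ and $c(s)$, of multiplicities $1$, $1$ and $N$. By uniqueness the flow preserves this form. We set
$$
r=\frac ba\,,\qquad p=\frac{a'}a\,,\qquad e=1+p-r\,.
$$

\begin{lemma}\label{reduced}
The tensor \eqref{ansatz} is closed if and only if $c/a=1+e/N$. Along the flow
\begin{align}
\frac sa\,\p_t\log a&=p'+np+F\,,\label{eqa}\\
\frac sa\,\p_tr&=r''+(n-3+3p+2r)\,r'+N(r-1)(r-2)+E\,,\label{eqr}
\end{align}
where
\begin{align*}
F&=p^2+(r-1)^2+e^2/N\,,\\
E&=e(4-3r)+(2-r)e^2/N+rp(p+2r-3)-r^2(r-1)\,.
\end{align*}
On radial functions $\Delta_Hf=as\,\p_s^2f+a(n+p)\,\p_sf$, and
\begin{equation}\label{eqv}
(\p_t-\Delta_H)\,\frac sb\leq-\frac N2+\frac r2\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=b+Nc$. Using $w^i\p_i\bar w^j=-\bar z^j$ we find
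$$
s\,\p_iH^{i\bar j}=\big(a'+(n-1)a-X\big)\bar z^j\,.
$$
So closedness means $X=(n-1+p)\,a$, which is the first assertion. For radial $f$ we have $s\Delta_Hf=af''+Xf'$, which gives the formula for $\Delta_H$.

We compute at the point $z=(\sqrt s,0,\dots,0)$, where $w=(0,\sqrt s,0,\dots,0)$. Since $H^{1\bar1}=c+\alpha|z^1|^2+\beta|z^2|^2$ and $H^{2\bar2}=c+\alpha|z^2|^2+\beta|z^1|^2$,
$$
\Delta_HH^{1\bar1}=\Delta_Ha-\alpha X+\beta b\,,\qquad\Delta_HH^{2\bar2}=\Delta_Hb+\alpha b-\beta X\,.
$$
The only nonzero derivatives $\p_kH^{1\bar l}$ and $\p_kH^{2\bar l}$ are
$$
\p_1H^{1\bar1}=\frac{a'}{\sqrt s}\,,\quad\p_1H^{2\bar2}=\frac{b'}{\sqrt s}\,,\quad\p_2H^{2\bar1}=(\alpha-\beta)\sqrt s\,,\quad\p_kH^{2\bar l}=\beta\sqrt s\,J^{lk}\ \ (k,l\geq3)\,.
$$
Inserting these in \eqref{nondiv} we obtain
\begin{align*}
s\,\p_ta&=aa''+Xa'-a'^2-(a-c)X+(b-c)b\,,\\
s\,\p_tb&=ab''+(X+2b-2a)\,b'+b(a-b)+N(b-c)(b-2c)\,.
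\end{align*}
Substituting $b=ra$, $c=(1+e/N)a$ and $X=(n-1+p)a$ gives \eqref{eqa} and \eqref{eqr}. With $q=b'/b-1$, the equation for $b$ also gives
$$
(\p_t-\Delta_H)\,\frac sb=-N\Big(1-\frac{2c}b+\frac{2c^2}{b^2}\Big)-2-2q-\frac{2q^2}r\,.
$$
The bracket is at least $1/2$ and $-2q-2q^2/r\leq r/2$. This proves \eqref{eqv}.
\end{proof}

Fix $K'\in(2,K)$ and a smooth function $\phi(s)$, supported in $[\frac14,4]$, with $0\leq\phi\leq K'-1$ and $\phi=K'-1$ on $[\frac12,2]$. For $\lambda\in[0,1]$ let $H_\lambda$ be the maximal solution with initial datum
\begin{equation}\label{data}
a=1\,,\qquad b=1+\lambda\phi\,,\qquad c=1-\lambda\phi/N\,.
\end{equation}
These data are closed by Lemma \ref{reduced}. They are Euclidean outside a ball, and they are $K$-pinched for large $n$. Since $H_\lambda$ is a multiple of $I$ at the origin and tends rapidly to $I$ at infinity, we have $p\to0$ and $r\to1$ as $\rho\to\pm\infty$, uniformly on compact time intervals.

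From now on we put
$$
R=\log n\,,
$$
we take $n$ large in terms of $K'$, and $C$ denotes constants independent of $n$ and $\lambda$. Note that $F\leq CR^2$ and $|E|\leq CR^3$ wherever $|p|\leq\frac12$ and $r\leq R$.

\begin{lemma}\label{slow}
If $r\leq R$ on a time interval $[0,T']$, then on this interval
$$
|p|\leq\tfrac12\,,\qquad r\geq\tfrac12\,,\qquad 1\leq a\leq\exp(CR^2t/s)\,.
$$
\end{lemma}

\begin{proof}
Let $\mathcal L=\frac sa\p_t-\p_\rho^2-(n-1+3p+2e/N)\p_\rho$. Differentiating \eqref{eqa} in $\rho$, and rewriting \eqref{eqr}, we get
\begin{align}
\mathcal Lp&=2(r-1-e/N)\,r'-(1-p)(np+F)\,,\label{eqp}\\
\mathcal Lr&=2(r-1-e/N)\,r'+N(r-1)(r-2)+E\,.\notag
\end{align}
Initially $p=0$. As long as $|p|\leq\frac12$, it follows that
\begin{align*}
\mathcal L(p^2)&\leq-np^2+CR|p||r'|+CR^2\leq-\frac n2p^2+\frac{C_1R^2}n\,r'^2+CR^2\,,\\
\mathcal L(r^2)&\leq-2r'^2+CR^2|r'|+CnR^3\leq-r'^2+CnR^3\,.
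\end{align*}
Hence $\Phi=p^2+C_1R^2r^2/n$ satisfies $\mathcal L\Phi\leq-\frac n2p^2+CR^5$. At $t=0$ and at $\rho=\pm\infty$ we have $\Phi\leq C_1R^4/n$. At a maximum attained elsewhere we have $p^2\leq CR^5/n$. So $p^2\leq\Phi\leq CR^5/n<\frac1{16}$, and by continuity $|p|\leq\frac12$ on all of $[0,T']$.

The constant $\frac12$ is a strict subsolution of \eqref{eqr}, so $r\geq\frac12$.

By \eqref{eqa}, $\ell=\log a$ solves $\frac sa\p_t\ell=\ell''+n\ell'+F$ with $0\leq F\leq C_2R^2$. It is bounded, and it vanishes at $t=0$ and at $s=\infty$. Comparison with $-\epsilon(1+1/s)$ for small $\epsilon>0$ gives $\ell\geq0$. If $\ell$ touched $\bar\ell=3C_2R^2t/s+\epsilon(1+1/s)$ from below for a first time, we would have
$$
3C_2R^2\exp(-\bar\ell)+(n-1)(\bar\ell-\epsilon)\leq C_2R^2
$$
at the touching point. The first term rules this out if $\bar\ell\leq1$, and the second does if $\bar\ell\geq1$. Letting $\epsilon\to0$ gives the upper bound.
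\end{proof}

The next lemma shows that only a bounded time interval matters.

\begin{lemma}\label{sweep}
Let $T_1=4K'$. If $H_\lambda$ exists and satisfies $r\leq R$ on $[0,T_1]$, then $r\leq\frac74$ at all later times of existence.
\end{lemma}

\begin{proof}
For $t<T_1$ let $u=((T_1-t)/s)^k$, with $k=2R$. Initially $r<\frac32+u$. Suppose that equality occurs for a first time. At that point $u\leq R$, so $(r-1)(r-2)=u^2-\frac14\leq Ru-\frac14$. Moreover $r'=-ku$, $r''\leq k^2u$, and the coefficient of $r'$ in \eqref{eqr} is at least $n-5$. Therefore
$$
\frac sa\,\p_tr\leq\big(k^2-k(n-5)+NR\big)u-\frac N4+CR^3\leq-ku-\frac N4+CR^3\,.
$$
On the other hand $a\geq1$ gives
$$
\frac sa\,\p_tr\geq\frac sa\,\p_tu\geq-k\,u^{1-1/k}\geq-k-ku\,.
$$
These inequalities are incompatible for large $n$. Hence $r\leq\frac32$ at time $T_1$. As long as $r\leq R$, Lemma \ref{slow} applies and the constant $\frac74$ is a strict supersolution of \eqref{eqr}. So $r$ never reaches $\frac74$ after time $T_1$.
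\end{proof}

The hypothesis $K'>2$ is used in the following lemma.

\begin{lemma}\label{grow}
The solution $H_1$ cannot exist and satisfy $r\leq R$ on $[0,1/n]$.
\end{lemma}

\begin{proof}
Suppose that it does. Put $\tau=nt$ and $v=s/b$. By Lemma \ref{slow}, $0<v\leq2s$. Since $K'>2$, we can choose $\delta\in(0,\frac12)$ and $\tau_1\in(0,1-\delta)$, independent of $n$, such that
$$
\frac{1+\delta}{K'}<\Big(\frac12-\delta\Big)\tau_1\,.
$$
On the region $\mathcal T=\{|s+\tau-1|\leq\delta,\ 0\leq\tau\leq\tau_1\}$ consider
$$
\bar v=\frac{1+\delta}{K'}+\frac5{\delta^2}(s+\tau-1)^2-\Big(\frac12-\delta\Big)\tau\,.
$$
At $\tau=0$ we have $v=s/K'\leq\bar v$, and on the lateral boundary $v\leq4\leq\bar v$. The variable $s$ is bounded away from $0$ on $\mathcal T$, so Lemma \ref{slow} shows that $a\to1$ uniformly on $\mathcal T$ as $n\to\infty$. Hence
\begin{align*}
\frac1n(\p_t-\Delta_H)\bar v&=\frac{10}{\delta^2}(s+\tau-1)\Big(1-\frac{a(n+p)}n\Big)-\frac{10\,as}{n\delta^2}-\frac12+\delta\\
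&=-\frac12+\delta+o(1)\,.
\end{align*}
By \eqref{eqv}, $\frac1n(\p_t-\Delta_H)v\leq-\frac12+o(1)$. For large $n$ the maximum principle gives $v\leq\bar v$ on $\mathcal T$. But $\bar v<0$ at $(s,\tau)=(1-\tau_1,\tau_1)$, a contradiction.
\end{proof}

Finally, for global solutions the bound $r\leq R$ improves itself.

\begin{lemma}\label{gap}
If $H_\lambda$ exists and satisfies $r\leq R$ for all $t\geq0$, then $r\leq R/2$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $n\to\infty$, there are such solutions and points $(\rho_n,t_n)$ where $r>R/2$. We rescale along the integral curve of the main drift in \eqref{eqr}. Define $t(\sigma)$ by
$$
\frac{dt}{d\sigma}=\frac1{nR}\,\frac sa\Big(\rho_n-\frac\sigma R,\,t\Big)\,,\qquad t(0)=t_n\,.
$$
Since $a\geq1$ and the solution is global, $t(\sigma)$ is defined for all $\sigma\geq0$. Backwards it is defined until it reaches $0$, at $\sigma=-\sigma_n\in[-\infty,0)$. Put
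$$
Y(\xi,\sigma)=\frac1R\;r\Big(\rho_n-\frac\sigma R+\frac\xi{\sqrt{nR}}\,,\;t(\sigma)\Big)\,.
$$
Then $0<Y\leq1$ and $Y(0,0)>\frac12$.

Let $\theta(\xi,\sigma)$ be the quotient of the values of $a/s$ at the points corresponding to $(\xi,\sigma)$ and $(0,\sigma)$. By Lemma \ref{slow}, $|\log\theta|\leq\frac32|\xi|/\sqrt{nR}$. Equation \eqref{eqr} becomes
$$
\p_\sigma Y=\theta\,\p_\xi^2Y+\sqrt{n/R}\,\big(\theta-1+O(R/n)\big)\,\p_\xi Y+Y^2+o(1)\,,
$$
uniformly for bounded $\xi$ and all $\sigma$. The coefficient of $\p_\xi Y$ is $O(|\xi|/R+\sqrt{R/n})$, so it tends to zero.

If $\sigma_n$ is finite, the maximum principle on $\{|\xi|\leq1\}$ gives
$$
Y\leq K'/R+\xi^2+10(\sigma+\sigma_n)\,.
$$
Evaluating at $(0,0)$ we get $\sigma_n\geq\frac1{40}$. By the interior $W^{2,p}$ estimates, a subsequence of the functions $Y$ converges locally uniformly to a solution of
$$
\p_\sigma Y=\p_\xi^2Y+Y^2\ \mbox{ on }\R\times(-\tfrac1{40},\infty)\,,\qquad0\leq Y\leq1\,,\quad Y(0,0)\geq\tfrac12\,.
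$$
By Fujita's theorem \cite{Fu} there is no such solution. Indeed, let $G_L$ be the heat kernel of $\R$ at time $L$. By Jensen's inequality, $m(\sigma)=\int G_{L-\sigma}Y(\cdot,\sigma)\,d\xi$ satisfies $dm/d\sigma\geq m^2$ on $[0,L)$. Hence $m(0)\leq1/L$. But $m(0)\geq c/\sqrt L$ for large $L$, with $c>0$ independent of $L$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sing}$(i)]
Let $S$ be the set of $\lambda\in[0,1]$ such that $H_\lambda$ satisfies $r\leq R$ on its whole interval of existence. Then $0\in S$, and $S$ is closed by continuous dependence.

Suppose that $H_\lambda$ is global for every $\lambda\in S$. If $\lambda_0\in S$, Lemma \ref{gap} gives $r\leq R/2$ for $H_{\lambda_0}$. For $\lambda$ near $\lambda_0$ the solution $H_\lambda$ then exists on $[0,T_1]$ and satisfies $r\leq R$ there, so $\lambda\in S$ by Lemma \ref{sweep}. Thus $S$ is open, and $S=[0,1]$. This contradicts Lemma \ref{grow}. Hence for some $\lambda\in S$ the solution $H_\lambda$ has a finite maximal time $T$.

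It remains to locate the singularity. By Lemmas \ref{reduced} and \ref{slow} we have $H_\lambda\geq\frac12I$, and $H_\lambda$ is bounded on $\{s\geq\epsilon\}\times[0,T)$ for every $\epsilon>0$. Near each value $s_0\geq\epsilon$, and in the variables $(\rho,t/s_0)$, equation \eqref{eqr} is a uniformly parabolic scalar equation. Its lower order coefficients are bounded and its leading coefficient is Lipschitz in $\rho$. So $r'$ is bounded on $\{s\geq2\epsilon\}$. The same argument applied to \eqref{eqp} then bounds $p'$ on $\{s\geq4\epsilon\}$. Therefore $a'$, $b'$, $c'$, and with them $\p H_\lambda$, are bounded away from the origin. Since the solution does not extend past $T$, it is unbounded in $C^1$ near the origin.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{sing}$(ii)]
Let $n$ be even and let $I+P_0$ be the initial datum found in (i). Around a point of $M$ choose coordinates in which $\Omega$ is constant and $\chi$ is Euclidean at the origin. Define
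$$
H_{0,\epsilon}^{i\bar j}(z)=\chi^{i\bar j}(z)+P_0^{i\bar j}(z/\epsilon)\,.
$$
The perturbation is closed and compactly supported in a ball, hence exact. For small $\epsilon$ the datum is $K$-pinched, because the pinching ratio of \eqref{data} is smaller than $K$ for large $n$. It also satisfies \eqref{weak}.

Suppose that for a sequence $\epsilon\to0$ the solutions exist and satisfy \eqref{unif} on $(0,T)$. Rescale space by $\epsilon^{-1}$ and time by $\epsilon^{-2}$. The rescaled data have uniformly bounded geometry, so all derivatives of the rescaled solutions are uniformly bounded on a fixed initial time interval. At later times they are bounded by \eqref{unif} and interior estimates. A subsequence then converges to a solution on $\C^n\times[0,\infty)$ with initial datum $I+P_0$, for which $H$, $H^{-1}$ and all derivatives are bounded. By uniqueness this contradicts (i).

If $n$ is odd, write $z=(z',z^n)$, take $P_0$ on $\C^{n-1}$, and use the closed perturbation $\zeta(z^n/\sqrt\epsilon)P_0(z'/\epsilon)$, where $0\leq\zeta\leq1$ is a cutoff equal to $1$ near $0$. The limit is then the product of the solution in (i) with $\C$, and the same contradiction follows.
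\end{proof}

\section{Proof of Theorem \ref{smooth}}\label{sec5}

\begin{proof}[Proof of \rm(i)]
We begin with a Liouville property.

\medskip
{\bf Claim 1.} {\em A smooth solution on $\C^n\times(-\infty,0]$ with $\mu I\leq H\leq2\mu I$ is constant.}

\medskip
For every constant $A$ with $\mu I\leq A\leq2\mu I$ we have $|H-A|_{\rm op}\leq\mu$. By Lemma \ref{square}, $f_A=|H-A|^2$ is a bounded subsolution of the uniformly parabolic operator $\p_t-\Delta_H$. The weak Harnack inequality, applied to $\sup f_A-f_A$, gives $\kappa,C>0$ such that
$$
\Big(\frac1{|D_L|}\int_{D_L}(\sup f_A-f_A)^\kappa\Big)^{1/\kappa}\leq C\inf_{B_L\times(-L^2/2,0]}(\sup f_A-f_A)\,,
$$
where $D_L=B_L\times(-2L^2,-L^2)$. The right side tends to $0$ as $L\to\infty$. So $f_A\to\sup f_A$ in measure on $D_L$, with respect to the normalized Lebesgue measure. The differences $f_A-f_{A'}$ are affine functions of $H$, and finitely many of them determine $H$. Hence $H$ converges in measure to a constant $A_\infty$, with $\mu I\leq A_\infty\leq2\mu I$. Taking $A=A_\infty$ gives $\sup f_{A_\infty}=0$, which proves Claim 1.

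\medskip
Suppose now that $\min(t,1)^{1/2}|\nabla H|$ is unbounded along a sequence of solutions as in (i), each restricted to a compact time interval. Let $(x_j,t_j)$ be a maximum point of this quantity and put $m_j=|\nabla H|(x_j,t_j)$. Then $|\nabla H|\leq2m_j$ on $[t_j-\frac12\min(t_j,1),t_j]$, and $m_j^2\min(t_j,1)\to\infty$. Rescale space by $m_j$ and time by $m_j^2$ around $(x_j,t_j)$.

By \eqref{nondiv}, each component of the rescaled solution solves a uniformly parabolic scalar equation with bounded right side. The Krylov-Safonov, $W^{2,p}$ and Schauder estimates then bound all its derivatives locally. A subsequence converges smoothly to a solution on $\C^n\times(-\infty,0]$ with $|\p H|(0,0)=1$. This contradicts Claim 1.

This proves the estimate for $k=1$. The same interior estimates, at scale $\min(t,1)^{1/2}$, give it for all $k$, and hence the solution extends past any finite $T'$. For flat tori the argument takes place on the universal cover, so the constants do not depend on the lattice.
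\end{proof}

\begin{proof}[Proof of {\rm(ii)} and \rm(iii)]
Let $\Lambda(t)$ and $\mu(t)$ be the largest and smallest eigenvalues of $H(t)$ over $M$. They are locally Lipschitz functions of $t$.

\medskip
{\bf Claim 2.} {\em For almost every $t$,
$$
\max\Big(\frac{d\Lambda}{dt},\,-\frac{d\mu}{dt}\Big)\leq\Big(\frac\Lambda\mu-2\Big)_+\sup_M|\nabla'H|^2+C\Lambda^2\,,
$$
where $C$ depends only on the curvature of $\chi$ and vanishes if $\chi$ is flat.}

\medskip
We treat both extremes at once. Let $W=\Lambda I-H$ with the upper sign, and $W=H-\mu I$ with the lower sign. Then $0\leq W\leq(\Lambda-\mu)I$. Let $x$ be a point where $W$ has a kernel. Choose a unitary coframe at $x$ which diagonalizes $H$, with eigenvalues $\lambda_k$, such that $W^{1\bar1}=0$. Put $B_{kl}=\nabla_kH^{1\bar l}$ at $x$.

Extend the first covector to a local $(1,0)$-form $\eta$ with $\nabla_{\bar k}\eta=0$ and $\nabla_k\eta_l=\pm B_{kl}/\lambda_k$ at $x$. The function $W^{i\bar j}\eta_i\bar\eta_j$ is nonnegative and vanishes at $x$. Since $W\eta=0$ at $x$, second derivatives of $\eta$ do not contribute to its Laplacian there. Thus
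$$
0\leq\Delta_H\big(W^{i\bar j}\eta_i\bar\eta_j\big)=\mp\Delta_HH^{1\bar1}+\sum_{k,l}\Big(\frac{W^{l\bar l}}{\lambda_k}-2\Big)|B_{kl}|^2\,.
$$
As $W^{l\bar l}/\lambda_k\leq\Lambda/\mu-1$, we get $\pm\Delta_HH^{1\bar1}\leq(\Lambda/\mu-3)|B|^2$. The gradient term in \eqref{nondiv} is $-\sum B_{kl}\overline{B_{lk}}$, whose modulus is at most $|B|^2$. Therefore
$$
\pm\,\p_tH^{1\bar1}\leq\Big(\frac\Lambda\mu-2\Big)|B|^2+C\Lambda^2\qquad\mbox{at }x\,,
$$
and Claim 2 follows by differentiating the extremum in time, as in \cite{Ha}.

\medskip
In case (ii), on each compact time interval the function $q=\Lambda/\mu-2$ satisfies $dq/dt\leq Cq_+$ and $q(0)\leq0$. Hence $q\leq0$. By Claim 2, $\Lambda(t)$ is then nonincreasing and $\mu(t)$ is nondecreasing, and $T=\infty$ by (i).

In case (iii), as long as $\mu_1I\leq H\leq K_1\mu_1I$, Claim 2 bounds $d\Lambda/dt$ and $-d\mu/dt$ by a uniform constant. At $t=0$ both inequalities hold with a definite margin. They therefore persist for a uniform time $T_0$, and $T>T_0$ by (i).
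\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} L. Bedulli and L. Vezzoni, On the stability of the anomaly flow, {\em Math. Res. Lett.} {\bf 29} (2022).

\bibitem{Ca} L. Caffarelli, Regularity theorems for weak solutions of some nonlinear systems, {\em Comm. Pure Appl. Math.} {\bf 35} (1982).

\bibitem{CG} J.-M. Coron and J.-M. Ghidaglia, Explosion en temps fini pour le flot des applications harmoniques, {\em C. R. Acad. Sci. Paris S\'er. I} {\bf 308} (1989).

\bibitem{FP} T. Fei and D. H. Phong, Unification of the K\"ahler-Ricci and Anomaly flows, {\em Surv. Differ. Geom.} {\bf 23}.

\bibitem{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, Estimates for a geometric flow for the Type IIB string, arXiv:2004.14529.

\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, {\em J. Fac. Sci. Univ. Tokyo Sect. I} {\bf 13} (1966).

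\bibitem{Ha} R. S. Hamilton, Four-manifolds with positive curvature operator, {\em J. Differential Geom.} {\bf 24} (1986).

\bibitem{HW} S. Hildebrandt and K.-O. Widman, On the H\"older continuity of weak solutions of quasilinear elliptic systems of second order, {\em Ann. Scuola Norm. Sup. Pisa} {\bf 4} (1977).

\bibitem{Kl} N. Klemyatin, Convergence of Hermitian manifolds and the Type IIB flow, arXiv:2109.00312.

\bibitem{KL} H. Koch and T. Lamm, Geometric flows with rough initial data, {\em Asian J. Math.} {\bf 16} (2012).

\bibitem{Li} G. M. Lieberman, {\em Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{PPZ1} D. H. Phong, S. Picard and X. Zhang, Geometric flows and Strominger systems, {\em Math. Z.} {\bf 288} (2018).

\bibitem{PPZ2} D. H. Phong, S. Picard and X. Zhang, A flow of conformally balanced metrics with K\"ahler fixed points, {\em Math. Ann.} {\bf 374} (2019), arXiv:1805.01029.

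\bibitem{PPZ3} D. H. Phong, S. Picard and X. Zhang, The Anomaly flow on unimodular Lie groups, {\em Contemp. Math.} {\bf 735} (2019).

\bibitem{Si} M. Simon, Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature, {\em Comm. Anal. Geom.} {\bf 10} (2002).

\bibitem{St} J. Streets, Pluriclosed flow on K\"ahler manifolds, arXiv:2611.11614.

\bibitem{U} Y. Ustinovskiy, Hermitian curvature flow on complex homogeneous manifolds, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 21} (2020).

\bibitem{Y} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I, {\em Comm. Pure Appl. Math.} {\bf 31} (1978).

\end{thebibliography}

\end{document}
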